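\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{The second largest Erd\H{o}s-Ko-Rado sets of generators\\ of all hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

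\begin{document}
\maketitle

\begin{abstract}
De Boeck determined the second largest maximal sets of pairwise intersecting generators of $\cQ^+(4n+1,q)$ for $q\geq3$. For all $n\geq2$ and all prime powers $q$, we determine the $n+3$ largest types on $\cQ^+(4n+1,q)$ and the second largest types on $\cQ^+(4n+3,q)$. This solves the Hilton-Milner problem for the generators of every finite hyperbolic quadric.
\end{abstract}

\section{Introduction}

\subsection{Hyperbolic quadrics}

Let $V$ be a $2d$-dimensional vector space over $\F_q$ with a non-degenerate quadratic form $Q$ of Witt index $d$. Its totally singular subspaces form the hyperbolic quadric $\cQ^+(2d-1,q)$ of \emph{rank} $d$, and those of dimension $d$ are its \emph{generators}. All dimensions in this article are vector space dimensions, so a point is a $1$-space. Two subspaces \emph{meet} if they share a point, and are \emph{disjoint} otherwise. We write
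\[
x=\frac1q,\qquad [k]=\frac{q^k-1}{q-1},\qquad N_d=\prod_{i=1}^{d-1}(q^i+1),\qquad D_d=q^{\binom d2},\qquad \nu_d=\frac{N_d}{D_d}=\prod_{i=1}^{d-1}(1+x^i).
\]

The following facts are standard, see \cite[Chapter 22]{ht}. The quadric has $(q^{d-1}+1)[d]$ points. Its generators fall into two classes of size $N_d$, and $X,Y$ are in the same class if and only if $\dim(X\cap Y)\equiv d\pmod 2$. Every generator is disjoint from $D_d$ generators. If $T$ is a totally singular $t$-space, then $T^\perp/T$ carries a hyperbolic quadric of rank $d-t$. Two generators are \emph{adjacent} if they meet in a $(d-1)$-space. Every hyperplane of a generator $Z$ lies in exactly one generator adjacent to $Z$.

Throughout, $\Omega$ is either of the two classes and $\Omega'$ is the other one. We put $\Omega^*=\Omega$ if $d$ is even and $\Omega^*=\Omega'$ if $d$ is odd. Only elements of $\Omega^*$ can be disjoint from an element of $\Omega$.

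\subsection{Erd\H{o}s-Ko-Rado sets}

An \emph{Erd\H{o}s-Ko-Rado set}, or \emph{EKR set}, is a set of generators any two of which meet. It is \emph{maximal} if it lies in no larger EKR set. The name refers to the theorem of \cite{ekr} on the largest intersecting families of $k$-subsets of a set. The second largest maximal families of that kind were found by Hilton and Milner \cite{hm}.

Pepe, Storme and Vanhove \cite{psv} classified the largest EKR sets of hyperbolic quadrics. For odd $d$ they are the two classes. For even $d$, generators of different classes always meet, so the classes can be treated separately. If $d\geq6$, the largest EKR sets in a class are then the \emph{pencils}, consisting of the $N_{d-1}$ generators of that class through a point. For $d=3$, all maximal EKR sets were listed by Brouwer and Hemmeter \cite{bh}. Our starting point is the main theorem of De Boeck \cite{db}.

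\begin{theorem}[\cite{db}]\label{deboeck}
For $n\geq1$ and $q\geq3$, a second largest maximal EKR set of $\cQ^+(4n+1,q)$ consists of one generator and all generators of the other class that meet it.
\end{theorem}

The counting argument of \cite{db} fails for $q=2$. Further large examples are constructed there, but the third largest size is not determined. In even rank, the need for a Hilton-Milner bound arose in the study of Cameron-Liebler sets \cite{drss}. We know of no earlier sharp bound in that case.

We improve Theorem \ref{deboeck} in two directions, for all $n\geq2$ and all $q\geq2$.
\begin{itemize}
\item On $\cQ^+(4n+1,q)$ we classify the $n+3$ largest types of maximal EKR sets (Theorem \ref{mainodd}). We also prove a sharp bound for EKR sets with more than $[k-1]$ generators in each class, $1\leq k\leq 2n$ (Theorem \ref{diversity}).
\item On $\cQ^+(4n+3,q)$ we show that an EKR set in one class without a common point has at most
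\[
\prod_{i=1}^{2n}(q^i+1)-q^{2n^2+n}+q^{2n+1}
\]
elements, and we classify the sets of this size (Theorem \ref{maineven}). There is one type for $n\geq3$, and an additional type for $n=2$.
\end{itemize}
In odd rank we combine an eigenvalue bound with the spinor embedding. In even rank the main step is a third moment argument which produces a point on many generators of the set. Projecting from that point leads back to odd rank.

\section{Counting results}

\begin{notation}
For $\cA\subseteq\Omega$, let $M(\cA)$ be the set of generators in $\Omega^*$ that meet all elements of $\cA$. The symbol $\E$ denotes the average over a class. For a function $f$ on generators, $\mathsf Af(X)$ and $\mathsf Kf(X)$ are the averages of $f$ over the generators adjacent to $X$ and disjoint from $X$, respectively.
\end{notation}

We use three known results: a count, the spectrum of the dual polar graph, and the basic properties of spinors.

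\begin{theorem}[{\cite[Corollary 5]{kms}}]\label{skew}
If two generators meet in a $(d-2t)$-space, then exactly $D_d\prod_{i=1}^t(1-x^{2i-1})$ generators are disjoint from both.
\end{theorem}

\begin{theorem}[{see \cite[Section 9.4]{bcn} and \cite{psv}}]\label{spectrum}
The space of real functions on $\Omega$ is an orthogonal sum $U_0\oplus\dots\oplus U_{\lfloor d/2\rfloor}$, with $U_0$ the constants, such that every matrix whose $(X,Y)$-entry depends only on $\dim(X\cap Y)$ acts as a scalar on each $U_i$. On $U_i$, the operator $\mathsf A^2$ acts as $\lambda_i^2$, where $\lambda_i=([d-i]-[i])/[d]$, and $\mathsf K^2$ acts as $x^{2i(d-i)}$. If $d$ is even, then $\mathsf K$ acts on $U_i$ as $(-1)^ix^{i(d-i)}$.
\end{theorem}

For $Z\in\Omega'$ and a $(d-k)$-space $T\subseteq Z$, let $L(T,Z)\subseteq\Omega$ be the set of the $[k]$ generators through $T$ that are adjacent to $Z$.

\begin{theorem}[\cite{che}; see also \cite{coo} for (c) and \cite{ck} for (d)]\label{spinors}
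There is an $\F_q$-space $\Sigma=\Sigma_\Omega\oplus\Sigma_{\Omega'}$, the \emph{spinor space}, with a bilinear action of $V$ and a non-degenerate bilinear form $\beta$ such that $v(vs)=Q(v)s$ and $\beta(vs,t)=\beta(s,vt)$, and such that the following hold.
\begin{itemize}
\item[(a)] The vectors annihilated by a generator $X$ form a point $\langle s_X\rangle$, which determines $X$. Such points are called \emph{pure}. The $s_X$ with $X\in\Omega$ span $\Sigma_\Omega$. If $P=\langle v\rangle$ is singular, then $v\Sigma$ is the spinor space of $P^\perp/P$, and $s_X$ represents $X/P$ for $X\supseteq P$.
\item[(b)] The form $\beta$ pairs $\Sigma_\Omega$ non-degenerately with $\Sigma_{\Omega^*}$, and $\beta(s_X,s_Y)=0$ if and only if $X$ meets $Y$.
\item[(c)] The pure points of $\Sigma_\Omega$ form an intersection of quadrics. The $k$-spaces of $\Sigma_\Omega$ all of whose points are pure correspond to the sets $L(T,Z)$ with $\dim T=d-k$ and, for $k=4$, also to the sets of all generators of $\Omega$ through a totally singular $(d-3)$-space.
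\item[(d)] If $d=5$, then every hyperplane of $\Sigma_{\Omega^*}$ misses $q^{10}$ or $q^{10}+q^7$ pure points. The first value occurs precisely for the hyperplanes $\beta(s_X,\cdot)=0$, $X\in\Omega$.
\end{itemize}
\end{theorem}

The next lemma is an instance of the eigenvalue bound of Haemers \cite{hae}. Ihringer \cite{ihr} applied this method to cross-intersecting sets of generators.

\begin{lemma}\label{product}
Let $d\geq2$, $\cA\subseteq\Omega$ and $\cB\subseteq M(\cA)$. Put $a=|\cA|/N_d$ and $b=|\cB|/N_d$. Then $ab\leq x^{2d-2}(1-a)(1-b)$. In particular, $|\cA||\cB|\leq N_{d-1}^2$.
\end{lemma}
\begin{proof}
By Theorem \ref{spectrum} and the Cauchy-Schwarz inequality,
\[
0=\E(1_\cB\,\mathsf K1_\cA)=ab+\E\big((1_\cB-b)\,\mathsf K(1_\cA-a)\big)\geq ab-x^{d-1}\sqrt{a(1-a)b(1-b)}.
\]
This gives the first claim. As $(1-a)(1-b)\leq(1-\sqrt{ab})^2$, it follows that $\sqrt{ab}\leq1/(q^{d-1}+1)$.
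\end{proof}

For $\cA\subseteq\Omega$, let $\rk\cA$ be the dimension of $\langle\cA\rangle:=\langle s_X:X\in\cA\rangle$. Clearly $|\cA|\leq[\rk\cA]$. The following is the Griesmer-Wei bound for the code defined by the pure points. The argument is modelled on the one for Grassmann codes \cite{nog}.

\begin{lemma}\label{griesmer}
If $\cA\subseteq\Omega$ and $\rk\cA\geq k\geq1$, then
\[
|M(\cA)|\leq G_d(k):=N_d-D_d(1+x+\dots+x^{k-1}).
\]
Equality holds if $\rk\cA=k$ and $|\cA|=[k]$.
\end{lemma}
\begin{proof}
For $0\neq s\in\Sigma_\Omega$, let $\wt(s)$ be the number of $Y\in\Omega^*$ with $\beta(s,s_Y)\neq0$. We claim that $\wt(s)\geq D_d$. In other words, a nonzero linear form on $\Sigma_{\Omega^*}$ is nonzero on at least $D_d$ pure points. This is trivial for $d=1$, and we use induction. If $\langle v\rangle$ is a singular point and $\beta(s,s_Y)=0$ for all $Y\in\Omega^*$ through it, then $\beta(vs,\Sigma)=\beta(s,v\Sigma)=0$, so $vs=0$. The subspace $\{v:vs=0\}$ is totally singular, so it has at most $[d]$ points. By induction, each of the at least $q^{d-1}[d]$ other singular points lies on at least $D_{d-1}$ generators counted by $\wt(s)$. Double counting gives $\wt(s)\geq q^{d-1}D_{d-1}=D_d$.

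Let $W$ be a $k$-space in $\langle\cA\rangle$. For $Y\in\Omega^*$, the form $\beta(\cdot,s_Y)$ either vanishes on $W$ or is nonzero on exactly $q^{k-1}$ of its points. It vanishes if $Y\in M(\cA)$. Hence
\begin{equation}\label{weights}
|M(\cA)|\leq N_d-x^{k-1}\sum_{\langle s\rangle\subseteq W}\wt(s),
\end{equation}
with equality if $W=\langle\cA\rangle$. Both statements follow, since pure points have weight $D_d$.
\end{proof}

\begin{lemma}\label{rankfive}
If $d=5$ and $\rk\cA\geq7$, then $|M(\cA)|\leq N_4+q^5$.
\end{lemma}
\begin{proof}
Let $W$ be a $7$-space in $\langle\cA\rangle$ and let $a$ be its number of pure points. Since $N_5=(q^3+1)[8]$, inequality \eqref{weights} and Theorem \ref{spinors}(d) give
\[
|M(\cA)|\leq N_5-x^6\big((q^{10}+q^7)[7]-q^7a\big)=q^3+1+qa.
\]
A possibly degenerate quadric in an $m$-space has $[m-1]+q^{m-2}$ points if it is a union of two distinct hyperplanes, and at most $[m-1]+q^{m-3}$ points otherwise. By Theorem \ref{spinors}(c), the pure points in any subspace of dimension at least $6$ lie on a quadric of that subspace. If this quadric of $W$ is not a union of two hyperplanes, then $a\leq[6]+q^4$. If it is, the first hyperplane has at most $[5]+q^4$ pure points and the second adds at most $q^5$, so again $a\leq[6]+q^4$. Now use $N_4=[7]+q^3$.
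\end{proof}

\begin{notation}\label{degrees}
Let $\emptyset\neq\cF\subseteq\Omega$, and let $\cF_P$ be the set of its elements through the singular point $P$. For $j<d$, the proportion of a class passing through a totally singular $j$-space is $p_j=N_{d-j}/N_d$. We put
\[
g(P)=\frac{|\cF_P|}{|\cF|}-p_1,\qquad \sigma_j=\sum_Pg(P)^j,\qquad H(W)=\sum_{P\subseteq W}g(P),
\]
where $W$ is any subspace of $V$ and the sums run over singular points.
\end{notation}

The second identity below is related to the Norton product of the dual polar graph, which was computed in \cite{lmp}. We prove it directly.

\begin{lemma}\label{moments}
Let $d\geq4$. On either class of generators,
\[
\E H^2=p_2\,q^{d-2}(q+1)\,\sigma_2\qquad\text{and}\qquad \E H^3=p_3\,q^{2d-5}(q+1)^3\,\sigma_3 .
\]
\end{lemma}
\begin{proof}
The function $g$ is the average of the indicator functions $1_Y$ over $Y\in\cF$, minus their average over $Y\in\Omega$. If $T$ is a totally singular $t$-space and $\dim(Y\cap T)=j$, then $Y\cap T^\perp$ has $[d-t+j]=[d-t]+q^{d-t}[j]$ points. Therefore
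\begin{equation}\label{perp}
H(V)=0\qquad\text{and}\qquad H(T^\perp)=q^{d-t}H(T).
\end{equation}
In particular, $g$ sums to $(q^{d-1}-1)g(P)$ over the singular points of $P^\perp$ other than $P$. So $\E H^2=(p_1+p_2(q^{d-1}-1))\sigma_2$, which is the first identity.

Let $C$ be the sum of $g(P_1)g(P_2)g(P_3)$ over all ordered triples of distinct points on a totally singular line. View $g$ as a function on $V$, equal to zero at $0$ and at non-singular vectors. Consider the unnormalised Fourier transform on $V$ given by a nontrivial additive character of $\F_q$ and the polar form of $Q$. As $Y^\perp=Y$, we have $\widehat{1_Y}=q^d1_Y$, and so $\hat g=q^dg$. Thus
\[
(q-1)C+(q-1)(q-2)\sigma_3=\sum_{u+v+w=0}g(u)g(v)g(w)=q^{-2d}\sum_{v\in V}\hat g(v)^3=q^d(q-1)\sigma_3 ,
\]
where we used that a line with three singular points is totally singular. Hence $C=(q^d-q+2)\sigma_3$.

Put $\kappa=q^d+2q^{d-1}-q$. The sum of $g(P_1)g(P_2)g(P_3)$ over all ordered triples spanning a totally singular line is $C+3(q^{d-1}-1)\sigma_3=(\kappa+q^{d-1}-1)\sigma_3$. By \eqref{perp}, the sum over the triples spanning a totally singular $3$-space is
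\[
\sum g(P_1)g(P_2)\big(H(\ell^\perp)-H(\ell)\big)=(q^{d-2}-1)\big(C+2(q^{d-1}-1)\sigma_3\big)=(q^{d-2}-1)\kappa\sigma_3,
\]
where $(P_1,P_2)$ runs over the pairs spanning a totally singular line $\ell$. Consequently
\begin{align*}
\E H^3&=\big(p_1+p_2(\kappa+q^{d-1}-1)+p_3(q^{d-2}-1)\kappa\big)\sigma_3\\
&=p_3\,q^{d-3}(q+1)(q^{d-2}+q+\kappa)\sigma_3=p_3\,q^{2d-5}(q+1)^3\sigma_3.\qedhere
\end{align*}
\end{proof}

\section{Classification results}

\subsection{The quadrics $\cQ^+(4n+1,q)$}

In this subsection $d=2n+1\geq5$. For each $\cA\subseteq\Omega$, the set $\cA\cup M(\cA)$ is an EKR set. Every maximal EKR set has this form.

\begin{example}\label{oddexamples}
For $1\leq k\leq d-1$, the choice $\cA=L(T,Z)$ with $\dim T=d-k$ gives an EKR set of \emph{type $\cL_k$}. For $2\leq t\leq n$, the choice $\cA=\{X,Y\}$ with $\dim(X\cap Y)=d-2t$ gives one of \emph{type $\cP_t$}. By Lemma \ref{griesmer} and Theorem \ref{skew}, their sizes are
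\[
|\cL_k|=G_d(k)+[k],\qquad |\cP_t|=N_d-2D_d+D_d\prod_{i=1}^t(1-x^{2i-1})+2 .
\]
Type $\cL_1$ is the set of Theorem \ref{deboeck}. The types $\cL_k$, $k\geq2$, and $\cP_2$ occur in \cite{db} as $II_{2n-k}$ and $III$.

Since $\prod_{i=1}^t(1-x^{2i-1})>1-x/(1-x^2)\geq1-x-\frac23x^2$, we have
\begin{equation}\label{gap}
|\cP_t|-2>G_d(3)+\tfrac13x^2D_d>G_d(3)+[3].
\end{equation}
All these sets are maximal. Indeed, in each case $\cA$ contains all pure points of $\langle\cA\rangle$ by Theorem \ref{spinors}(c), and $|M(\cA)|>G_d(\rk\cA+1)$. So by Lemma \ref{griesmer} no element of $\Omega\setminus\cA$ meets all of $M(\cA)$.
\end{example}

\begin{lemma}\label{highrank}
Let $\cS=\cA\cup\cB$ be an EKR set with $\cA\subseteq\Omega$, $\cB\subseteq\Omega'$ and $|\cA|\leq|\cB|$. If $1\leq k\leq d-1$ and $\rk\cA\geq k$, then $|\cS|\leq G_d(k)+[k]$. Equality forces $\rk\cA=k$, $|\cA|=[k]$ and $\cB=M(\cA)$.
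\end{lemma}
\begin{proof}
For $\rk\cA=k$ this follows from Lemma \ref{griesmer}. Let $\rk\cA>k$. Expanding the product $\nu_d$ shows that $G_d(d)\geq x^3D_d$. We claim that
\begin{equation}\label{small}
N_{d-1}^2\leq x^{d-1}D_d\,G_d(d).
\end{equation}
As $N_{d-1}=x^{d-1}D_d\nu_{d-1}$, it suffices to have $\nu_{d-1}^2\leq q^{d-4}$. Since $\nu_{d-1}^2<e^{2/(q-1)}$, this holds if $q\geq3$ or $d\geq7$. For $(d,q)=(5,2)$, inequality \eqref{small} reads $135^2\leq64\cdot311$, which is true.

Put $b=G_d(k+1)\geq G_d(d)$. Then $|\cA|\leq|\cB|\leq b$, so $(b-|\cA|)(b-|\cB|)\geq0$. By Lemma \ref{product} and \eqref{small},
\[
|\cS|\leq b+\frac{|\cA||\cB|}{b}\leq b+\frac{N_{d-1}^2}{G_d(d)}\leq b+x^kD_d=G_d(k).\qedhere
\]
\end{proof}

\begin{theorem}\label{mainodd}
Let $n\geq2$ and let $q$ be any prime power. In strictly decreasing order of size, the $n+3$ largest types of maximal EKR sets of $\cQ^+(4n+1,q)$ are
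\[
\text{a class},\quad\cL_1,\quad\cL_2,\quad\cP_2,\ \dots,\ \cP_n,\quad\cL_3 .
\]
All other maximal EKR sets are smaller than those of type $\cL_3$.
\end{theorem}
\begin{proof}
The order follows from the sizes in Example \ref{oddexamples} and from \eqref{gap}. Let $\cS=\cA\cup\cB$ be maximal, with the classes named as in Lemma \ref{highrank}. Then $\cB=M(\cA)$, and by Theorem \ref{spinors}(b) the set $\cA$ contains all pure points of $\langle\cA\rangle$. If $\rk\cA\leq1$, then $\cS$ is a class or of type $\cL_1$. If $\rk\cA=2$, then by Theorem \ref{spinors}(c) either all points of $\langle\cA\rangle$ are pure and $\cS$ is of type $\cL_2$, or exactly two are pure and $\cS$ is of type $\cP_t$ for some $t$. If $\rk\cA\geq3$, then Lemma \ref{highrank} and Theorem \ref{spinors}(c) show that $|\cS|\leq|\cL_3|$, with equality only for type $\cL_3$.
\end{proof}

For fixed $n$, there are thus exactly $n$ types of order $q^{2n^2+n-2}$, namely $\cL_2,\cP_2,\dots,\cP_n$, and every smaller maximal EKR set has size $O(q^{2n^2+n-3})$. The types $\cL_k$ with $k>3$ are extremal as well, in the following sense.

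\begin{theorem}\label{diversity}
Let $n\geq2$ and $1\leq k\leq2n$. An EKR set of $\cQ^+(4n+1,q)$ with more than $[k-1]$ generators in each class has at most $G_d(k)+[k]$ elements. Equality holds precisely for type $\cL_k$ and, if $k=4$, for the sets $\cA\cup M(\cA)$ with $\cA$ the set of all generators of one class through a totally singular $(d-3)$-space.
\end{theorem}
\begin{proof}
The smaller part has rank at least $k$, so Lemma \ref{highrank} and Theorem \ref{spinors}(c) apply. The listed sets have parts of sizes $[k]$ and $G_d(k)\geq x^3D_d>[k]$, so they satisfy the hypothesis and attain the bound.
\end{proof}

\subsection{The quadrics $\cQ^+(4n+3,q)$}

In this subsection $d=2n+2\geq6$, and we put
\[
h_d=N_{d-1}-D_{d-1}+q^{d-1},\qquad p=D_{d-1}/N_{d-1}=1/\nu_{d-1}.
\]
Since $(1-x)\nu_5=(1-x^8)(1+x^3)>1$, and $\nu_7>2.34$ for $q=2$, we have
\begin{equation}\label{pbound}
h_d/N_{d-1}>1-p>x,\qquad\text{and}\qquad p<0.43\ \text{ if }q=2,\ d\geq8.
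\end{equation}
Expanding both sides shows that $h_6=[6]+q^3\gs53=1+q\gs62$, where $\gs mk$ is the number of $k$-spaces in an $m$-space.

\begin{example}\label{hmexample}
Let $Z\in\Omega'$ and let $P$ be a point of $Z$. Let $\cH(P,Z)\subseteq\Omega$ consist of all generators adjacent to $Z$ and all $Y\in\Omega$ through $P$ with $\dim(Y\cap Z)\geq3$. This is an EKR set without a common point. It has $N_{d-1}-D_{d-1}$ elements through $P$ and $q^{d-1}$ others, so its size is $h_d$.
\end{example}

\begin{example}\label{ball}
Let $d=6$ and $X\in\Omega$. The generators $Y\in\Omega$ with $\dim(X\cap Y)\geq4$ form an EKR set without a common point, of size $1+q\gs62=h_6$.
\end{example}

\begin{lemma}\label{heavy}
Let $\cF\subseteq\Omega$ be an EKR set with $|\cF|\geq h_d$. Then there is a point $P$ with
\[
|\cF_P|>\begin{cases}
N_4+q^5&\text{if }d=6,\\
\frac54x^4N_{d-1}&\text{if }d\geq8,\ q\geq3,\\
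0.06\,N_{d-1}&\text{if }d\geq8,\ q=2.
\end{cases}
\]
\end{lemma}
\begin{proof}
We may assume that $|\cF|=h_d$. We use Notation \ref{degrees} and choose $P$ with $g(P)$ maximal. Put $\alpha=h_d/N_{d-1}$, $\mu=h_d/N_d=\alpha p_1$ and $c=p_1[d]-1$, so that $0<c<1/(q-1)$. For every generator $X$,
\begin{equation}\label{Hformula}
H(X)+1+c=\frac1{|\cF|}\sum_{Y\in\cF}[\dim(X\cap Y)].
\end{equation}
For $X\in\cF$ the right side is at least $q+1$, so $H\neq0$ and $\sigma_2>0$. For $X\in\Omega'$ it is at least $1$, so $H\geq-c$ on $\Omega'$. Let $\rho=\E H^3/\E H^2$. By Lemma \ref{moments} and $\sigma_3\leq g(P)\sigma_2$,
\begin{equation}\label{maxdegree}
\frac{|\cF_P|}{|\cF|}\geq p_1+\frac{1+x^{d-3}}{(q+1)^2}\,\rho .
\end{equation}
It remains to bound $\rho$ from below.

\emph{Step 1: the second moment, on $\Omega$.} Write $f=1_\cF=\sum f_i$ with $f_i\in U_i$, and put $\omega_i=\E f_i^2/\mu$. Then $\omega_0=\mu$ and $\sum\omega_i=1$. As $\E(f\,\mathsf Kf)=0$, we have
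\begin{equation}\label{hoffman}
\sum_{i=0}^{d/2}(-1)^ix^{i(d-i)}\omega_i=0,\qquad\text{and hence}\qquad\omega_1\geq\frac{\alpha}{1+x^{d-1}}-x^{2d-8}.
\end{equation}
A singular point lies on $[d-1]$ generators adjacent to $X$ if it is in $X$, and on exactly one otherwise. Since $H(V)=0$, it follows that $\mathsf AH=\lambda_1H$, so $H|_\Omega\in U_1$. By \eqref{Hformula} and Theorem \ref{spectrum}, $H|_\Omega$ is a linear combination of the $f_i$. It is therefore a nonzero multiple of $f_1$. Moreover $\E(fH)=\mu\sum_R(g(R)+p_1)g(R)=\mu\sigma_2$. Hence $\mu\omega_1=(\mu\sigma_2)^2/\E H^2$, and with Lemma \ref{moments} we get
\begin{equation}\label{second}
\E H^2=\frac{\mu\sigma_2^2}{\omega_1},\qquad\sigma_2=\frac{q+1}{1+x^{d-2}}\cdot\frac{\omega_1}{\alpha}.
\end{equation}

\emph{Step 2: the third moment, on $\Omega'$.} By Lemma \ref{moments} we may compute $\rho$ on $\Omega'$. The function $w=\mathsf Af$ on $\Omega'$ is nonnegative, and
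\[
\E w=\mu,\qquad\E(wH)=\lambda_1\mu\sigma_2,\qquad\E w^2=\mu\lambda_1^2\omega_1(1+\eta),\qquad\text{where }\eta=\sum_{i\neq1}\frac{\lambda_i^2\omega_i}{\lambda_1^2\omega_1}.
\]
Let $H_+$ and $H_-$ be the positive and negative parts of $H$ on $\Omega'$. The Cauchy-Schwarz and H\"older inequalities, together with \eqref{second}, give
\[
\E H_+^2\geq\frac{(\E(wH))^2}{\E w^2}=\frac{\E H^2}{1+\eta},\qquad
\E H_+^3\geq\frac{(\E(wH))^3}{\E w\;\E w^2}=\frac{\lambda_1\sigma_2\,\E H^2}{1+\eta}.
\]
By the first of these, $\E H_-^3\leq c\,\E H_-^2\leq\frac{c\eta}{1+\eta}\E H^2$. Therefore
\begin{equation}\label{rho}
\rho\geq\frac{\lambda_1\sigma_2-c\eta}{1+\eta}.
\end{equation}
As $0\leq\lambda_i\leq x\lambda_1$ for $i\geq2$, we also have
\begin{equation}\label{eta}
\eta\leq\frac{p_1\alpha}{\lambda_1^2\omega_1}+x^2\,\frac{1-\omega_1}{\omega_1}.
\end{equation}

\emph{Step 3: estimates.} First let $q\geq3$. By \eqref{pbound} and \eqref{hoffman}, $\alpha>x$ and $\omega_1/\alpha\geq1-x^5-x^3>0.95$. Also $\lambda_1\geq x(1-x^4)\geq\frac{80}{81}x$, so \eqref{second} gives $\lambda_1\sigma_2>0.92(1+x)$. The first term in \eqref{eta} is less than $1.1x^3<x^2$, so $\eta<x^2/\omega_1<1.06x$. Since $c<\frac12$ and $x\leq\frac13$, inequalities \eqref{rho} and \eqref{maxdegree} yield
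\[
\rho>\frac{0.92+0.39x}{1+1.06x}>\frac34,\qquad\frac{|\cF_P|}{N_{d-1}}>\frac{3x^3}{4(1+x)^2}\geq\frac{81}{64}x^4>\frac54x^4.
\]
For $d=6$ this implies $|\cF_P|>\frac54N_4\geq N_4+q^5$.

Next let $q=2$ and $d\geq8$. Then $\alpha>0.57$, so $\omega_1/\alpha\geq\frac{128}{129}-\frac1{256\alpha}>0.985$ and $\omega_1>0.56$. Furthermore $\lambda_1\geq\frac{126}{255}$, $p_1\leq\frac1{129}$ and $c<1$. By \eqref{second} and \eqref{eta}, $\lambda_1\sigma_2>1.43$ and $\eta<0.23$. Hence $\rho>0.97$ and $|\cF_P|/N_{d-1}>0.57\cdot0.97/9>0.06$.

Finally let $q=2$ and $d=6$. Here
\[
\alpha=\tfrac{1303}{2295},\quad\mu=\tfrac{1303}{75735},\quad c=\tfrac{10}{11},\quad\lambda_1=\tfrac{10}{21},\quad\lambda_2=\tfrac4{21},\quad\lambda_3=0.
\]
Eliminating $\omega_3$ from the equation in \eqref{hoffman} gives $15\omega_1=513\mu-1+3\omega_2$, so $\omega_1>0.5217+\omega_2/5$. If $\omega_2\geq0.65\omega_1$, then $\omega_1>0.599$ and $\omega_1+\omega_2>0.988>1-\mu$, which is impossible. Hence
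\[
\eta=4.41\frac{\mu}{\omega_1}+0.16\frac{\omega_2}{\omega_1}<0.146+0.104=0.25.
\]
By \eqref{second}, $\lambda_1\sigma_2>1.23$, so $\rho>0.8$. Now \eqref{maxdegree} gives $|\cF_P|>1303(\frac1{33}+\frac1{10})>167=N_4+2^5$.
\end{proof}

Example \ref{ball} enters through the next lemma.

\begin{lemma}\label{planes}
Let $d=6$ and let $\cF\subseteq\Omega$ be an EKR set with $|\cF|\geq h_6$. If some $Z\in\Omega'$ satisfies $\dim(Y\cap Z)\geq3$ for all $Y\in\cF$, then $\cF$ is as in Example \ref{hmexample} or Example \ref{ball}.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of $3$-spaces of the form $Y\cap Z$ with $Y\in\cF$. Suppose that two of them, $Y\cap Z$ and $Y'\cap Z$, are disjoint. Then they span $Z$, so $Y\cap Y'\subseteq Z^\perp=Z$ and thus $Y\cap Y'=0$, a contradiction. By the Erd\H{o}s-Ko-Rado theorem for vector spaces \cite{fw,tan}, $|\Pi|\leq\gs53$, with equality only if the elements of $\Pi$ have a common point or lie in a common hyperplane of $Z$.

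Each element of $\Pi$ arises from at most $D_3=q^3$ generators, and the remaining elements of $\cF$ are adjacent to $Z$. So $h_6\leq|\cF|\leq[6]+q^3|\Pi|\leq h_6$, and equality holds throughout. If $\Pi$ has a common point $P$, then $\cF\subseteq\cH(P,Z)$. Otherwise let $X\in\Omega$ be the generator through the common hyperplane. Every $Y\in\cF$ meets $X$ in dimension at least $3$, hence at least $4$ by parity. In both cases $\cF$ is contained in one of the examples and has the same size.
\end{proof}

We can now prove the Hilton-Milner theorem in even rank. That projection from a point turns an EKR set into a cross-intersecting pair was noted in \cite{ihr}.

\begin{theorem}\label{maineven}
Let $n\geq2$, $d=2n+2$, and let $q$ be any prime power. If $\cF$ is an EKR set in one class of $\cQ^+(4n+3,q)$ whose elements have no common point, then $|\cF|\leq h_d$. Equality holds if and only if $\cF$ is as in Example \ref{hmexample}, or $n=2$ and $\cF$ is as in Example \ref{ball}.
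\end{theorem}
\begin{proof}
Let $\cF\subseteq\Omega$ have no common point and at least $h_d$ elements. We show that it is one of the examples. Take $P$ as in Lemma \ref{heavy}. For $Y\in\cF\setminus\cF_P$, the generator $Z_Y=P+(Y\cap P^\perp)\in\Omega'$ is adjacent to $Y$. In the quadric $P^\perp/P$ of odd rank $d-1$, consider
\[
\cA=\{Z_Y/P:Y\in\cF\setminus\cF_P\}\neq\emptyset,\qquad\cB=\{X/P:X\in\cF_P\}.
\]
These sets lie in different classes. For $X\in\cF_P$ and $Y\in\cF\setminus\cF_P$, a point of $X\cap Y$ lies in $Z_Y$ and differs from $P$. Hence $\cB\subseteq M(\cA)$. If $\cA=\{Z/P\}$, then $\cF\subseteq\cH(P,Z)$ and we are done. So let $k=\rk\cA\geq2$.

\emph{The case $d=6$.} By Lemma \ref{planes} we may assume that every $Z\in\Omega'$ meets some $Y_0\in\cF$ in just a point $R$. If $Y\in\cF$ is adjacent to $Z$, then $Y\cap Y_0$ has dimension at least $2$, so it meets the hyperplane $Y\cap Z$ of $Y$. Thus $Y$ contains $R$. For $Z\supseteq P$, at most $q^4$ hyperplanes of $Z$ contain $R$ but not $P$. It follows that $|\cF|\leq|\cB|+q^4|\cA|$. Lemmas \ref{rankfive} and \ref{heavy} show that $k\leq6$. By Lemma \ref{griesmer} and $[k][7-k]\geq[6]$,
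\[
|\cF|\leq G_5(k)+q^4[k]=N_5-q^4(q-1)[k][7-k]\leq N_5-q^{10}+q^4<h_6,
\]
a contradiction.

\emph{The case $d\geq8$.} Put $\delta=|\cB|/N_{d-1}$. Each element of $\cA$ arises from at most $q^{d-1}$ generators $Y$. By Lemma \ref{product} in rank $d-1$,
\[
1-p<\frac{|\cB|+q^{d-1}|\cA|}{N_{d-1}}\leq\delta+x^{d-3}\,\frac{1-\delta}{\delta},\qquad\text{so}\qquad\psi(\delta):=(1-\delta)\Big(1-\frac{x^5}{\delta}\Big)<p.
\]
Lemma \ref{griesmer} gives $|\cB|\leq G_{d-1}(2)$, that is, $1-\delta\geq(1+x)p$. If $\delta\geq x^3$, then $\psi(\delta)\geq(1+x)(1-x^2)p>p$. So $\delta<x^3$. For $q\geq3$, Lemma \ref{heavy} and \eqref{pbound} give
\[
\psi(\delta)>(1-x^3)(1-\tfrac45x)>1-x>p.
\]
For $q=2$ we have $0.06<\delta<\frac18$. The function $\psi$ is concave and exceeds $0.45$ at both ends of this interval, while $p<0.43$. In both cases we have a contradiction.
\end{proof}

\begin{corollary}\label{bothclasses}
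For $n\geq2$, the second largest maximal EKR sets of $\cQ^+(4n+3,q)$ are the unions of a pencil in one class and a set from Example \ref{hmexample} or Example \ref{ball} in the other. Their size is $N_{d-1}+h_d$.
\end{corollary}
\begin{proof}
An EKR set is maximal if and only if both of its parts are maximal within their classes. Apply Theorem \ref{maineven} to both parts and note that $h_d<N_{d-1}$.
\end{proof}

\begin{remark}
No rank is left open. On $\cQ^+(3,q)$ and $\cQ^+(7,q)$ all maximal EKR sets have the same size. For the latter, this holds because triality turns a maximal EKR set in one class into the point set of a generator. The quadric $\cQ^+(5,q)$ is covered by \cite{bh}, and all higher ranks by Theorem \ref{mainodd} and Corollary \ref{bothclasses}. We do not settle the broader problem mentioned in \cite{db}, which is to list all maximal EKR sets of $\cQ^+(4n+1,q)$ down to the size of a point-pencil.
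\end{remark}

\section{Some other polar spaces}

Theorem \ref{maineven} carries over to certain parabolic quadrics and symplectic spaces.

\begin{corollary}
Let $n\geq2$. The second largest maximal EKR sets of generators of $\cQ(4n+2,q)$ have size $h_{2n+2}$. They are obtained by intersecting the elements of a set from Example \ref{hmexample} or Example \ref{ball} with a hyperplane meeting $\cQ^+(4n+3,q)$ in $\cQ(4n+2,q)$. For even $q$ the same classification holds for $\mathcal W(4n+1,q)$.
\end{corollary}
\begin{proof}
Intersection with this hyperplane is a bijection from $\Omega$ to the set of generators of $\cQ(4n+2,q)$. Two elements of $\Omega$ that meet share a line, so their images meet, and the converse is clear. The maximal EKR sets on both sides therefore correspond, and Theorem \ref{maineven} applies. For even $q$ the polar spaces $\cQ(4n+2,q)$ and $\mathcal W(4n+1,q)$ are isomorphic.
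\end{proof}

\begin{thebibliography}{99}
\bibitem{bcn} A.E. Brouwer, A.M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{bh} A.E. Brouwer and J. Hemmeter. A new family of distance-regular graphs and the $\{0,1,2\}$-cliques in dual polar graphs. \emph{European J. Combin.} 13 (1992), 71--79.
\bibitem{ck} R. Calderbank and W.M. Kantor. The geometry of two-weight codes. \emph{Bull. London Math. Soc.} 18 (1986), 97--122.
\bibitem{che} C. Chevalley. \emph{The Algebraic Theory of Spinors}. Columbia University Press, 1954.
\bibitem{coo} B.N. Cooperstein. A characterization of some Lie incidence structures. \emph{Geom. Dedicata} 6 (1977), 205--258.
\bibitem{db} M. De Boeck. The second largest Erd\H{o}s-Ko-Rado sets of generators of the hyperbolic quadrics $\cQ^+(4n+1,q)$. \emph{Adv. Geom.} 16 (2016), 253--263. arXiv:1601.03543.
\bibitem{drss} M. De Boeck, M. Rodgers, L. Storme and A. \v{S}vob. Cameron-Liebler sets of generators in finite classical polar spaces. arXiv:1712.06176.
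\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.
\bibitem{fw} P. Frankl and R.M. Wilson. The Erd\H{o}s-Ko-Rado theorem for vector spaces. \emph{J. Combin. Theory Ser. A} 43 (1986), 228--236.
\bibitem{hae} W.H. Haemers. Interlacing eigenvalues and graphs. \emph{Linear Algebra Appl.} 226--228 (1995), 593--616.
\bibitem{hm} A.J.W. Hilton and E.C. Milner. Some intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford} 18 (1967), 369--384.
\bibitem{ht} J.W.P. Hirschfeld and J.A. Thas. \emph{General Galois Geometries}. Oxford University Press, 1991.
\bibitem{ihr} F. Ihringer. Cross-intersecting Erd\H{o}s-Ko-Rado sets in finite classical polar spaces. \emph{Electron. J. Combin.} 22(2) (2015), P2.49.
\bibitem{kms} A. Klein, K. Metsch and L. Storme. Small maximal partial spreads in classical finite polar spaces. \emph{Adv. Geom.} 10 (2010), 379--402.
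\bibitem{lmp} F. Levstein, C. Maldonado and D. Penazzi. Tight frames for eigenspaces of the Laplacian on dual polar graphs. arXiv:0906.0116.
\bibitem{nog} D.Yu. Nogin. Codes associated to Grassmannians. In \emph{Arithmetic, Geometry and Coding Theory}, de Gruyter, 1996, 145--154.
\bibitem{psv} V. Pepe, L. Storme and F. Vanhove. Theorems of Erd\H{o}s-Ko-Rado type in polar spaces. \emph{J. Combin. Theory Ser. A} 118 (2011), 1291--1312.
\bibitem{tan} H. Tanaka. Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs. \emph{J. Combin. Theory Ser. A} 113 (2006), 903--910.
\end{thebibliography}

\end{document}
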